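\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[The Lenells--Fokas formulas on the interval]{\sc The Unified Method on the Interval: A Short Proof of the Lenells--Fokas Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
The unified method solves the nonlinear Schr\"odinger equation on a finite interval in terms of spectral functions which depend on both the Dirichlet and the Neumann boundary values, although only half of these values can be prescribed. For vanishing initial data, Lenells and Fokas eliminated the unknown values by means of four contour integral formulas. Here we give a short and self-contained proof of their theorem. One algebraic identity splits each integrand into two terms, and each term is integrated along a large quarter circle. The global relation is expanded only for real $k$, where its expansion is a product of known ones, and the Phragm\'en--Lindel\"of theorem does the rest. The formulas at the right endpoint follow from those at the left endpoint by reflection.
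\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper concerns the elimination of the unknown boundary values from the solution of the nonlinear Schr\"odinger (NLS) equation on an interval $0<x<L$. The unified method of Fokas \cite{F1997}, as implemented on the interval by Fokas and Its \cite{FI2004}, leads to a Riemann--Hilbert problem whose jump is built from six spectral functions. Four of them, $\{A,B,\mathcal A,\mathcal B\}$, are defined through eigenfunctions $\Phi(t,k)$ and $\varphi(t,k)$ which depend on both $q$ and $q_x$ at the endpoints. The Dirichlet problem supplies only $q$ there, and the Neumann problem only $q_x$. The missing values have to be extracted from the global relation, which states that a certain bilinear combination $c(t,k)$ of $\Phi$ and $\varphi$ grows much more slowly in $k$ than its factors.

This was done by means of Gelfand--Levitan--Marchenko representations in \cite{BFS2003} for the half-line and in \cite{FI2004} for the interval. The idea of reading off the boundary values from the large $k$ behavior of eigenfunctions is due to Degasperis, Manakov, and Santini \cite{DMS2001}. Fokas and Lenells combined it with the symmetry $k\to-k$, first on the half-line \cite{FL2012} and then on the interval \cite{LF2012}. The main result of the latter paper, \cite[Theorem 3.1]{LF2012}, expresses the unknown boundary values as contour integrals of $\Phi$ and $\varphi$. Versions for Lax pairs of larger size appear in \cite{XF2015, Y2017}.

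The proof in \cite{LF2012} requires an expansion of $c(t,k)$ in the first and third quadrants (lemma 2.1 there; see also \cite[Lemma 4.2]{XF2015}). It is derived from expansions of the eigenfunctions in the whole complex plane, including the terms containing $e^{\pm4ik^2t}$. The asymptotic coefficients of the eigenfunctions are then written as contour integrals and transformed, through auxiliary integrals, into the final formulas. This computation is carried out separately for each endpoint.

We prove the same theorem by evaluating the stated integrals directly. The proof has three ingredients:
\begin{itemize}
\item[$(a)$] The identity (\ref{key}), which brings the Dirichlet and the Neumann integrands to the common form $F/\Delta+H$, where $F$ and $H$ are entire and $\Delta=2i\sin 2kL$.
\item[$(b)$] Lemma \ref{contourlemma}, which evaluates the integral of any such function. It needs the expansion of $F$ only on the real axis. Thus $c$ is never expanded for nonreal $k$, the eigenfunctions are expanded only where they are bounded, and no terms containing $e^{\pm4ik^2t}$ have to be tracked.
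\item[$(c)$] The reflection $x\to L-x$, which replaces the computations at $x=L$.
\end{itemize}
Apart from elementary facts about linear ODEs and Cauchy's theorem, the only result quoted is the Phragm\'en--Lindel\"of inequality (\ref{PL}).

The formulas themselves are due to Lenells and Fokas, as is the idea of closing the contour in different quadrants for $c$ and for the eigenfunctions. The Riccati substitution in lemma \ref{asymptoticlemma} is a standard device, cf.\ \cite{FT1987}, and the division of a function of exponential type by a sine is familiar from interpolation theory, cf.\ \cite{B1954}. Our contribution is the shorter route given by $(a)$--$(c)$.

Section \ref{prelsec} derives the properties of the eigenfunctions that we need. Section \ref{mainsec} contains the theorem and its proof.

\section{Preliminaries}\label{prelsec}
Let $L,T>0$ be finite, and let $q(x,t)$ satisfy
\begin{equation}\label{nls}
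iq_t+q_{xx}-2\lambda|q|^2q=0,\qquad q(x,0)=0,\qquad \lambda=\pm1,
\end{equation}
on the rectangle $0\le x\le L$, $0\le t\le T$. As in \cite{FI2004, LF2012}, a sufficiently smooth solution is taken as given; for us it is enough that $q$ be $C^3$ on the closed rectangle. The boundary values
$$g_0(t)=q(0,t),\quad g_1(t)=q_x(0,t),\quad h_0(t)=q(L,t),\quad h_1(t)=q_x(L,t)$$
are then $C^2$ and vanish at $t=0$, that is, they are compatible with the initial data. For a function $G$ of $k$, we write $\bar G(k)=\overline{G(\bar k)}$.

\subsection{The eigenfunctions}
The NLS equation is the compatibility condition of the Lax pair
\begin{equation}\label{lax}
\mu_x+ik[\sigma_3,\mu]=Q\mu,\qquad \mu_t+2ik^2[\sigma_3,\mu]=\tilde Q\mu,
\end{equation}
where $\sigma_3=\operatorname{diag}(1,-1)$ and
$$Q=\begin{pmatrix}0&q\\ \lambda\bar q&0\end{pmatrix},\qquad
\tilde Q=\begin{pmatrix}-i\lambda|q|^2&2kq+iq_x\\ \lambda(2k\bar q-i\bar q_x)&i\lambda|q|^2\end{pmatrix}.$$
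Let $\mu(x,t,k)$ be the solution with $\mu(0,0,k)=I$. It is entire in $k$ and has determinant one. Since $q(x,0)=0$, we have $\mu(x,0,k)=I$ for all $x$, so $\mu$ coincides with both of the eigenfunctions $\mu_2,\mu_3$ of \cite{LF2012}. If $\sigma=\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)$, then $\sigma\bar\mu\sigma^{-1}$ solves the same problem as $\mu$ and hence equals $\mu$. We can therefore write
\begin{equation}\label{Phidef}
\mu(0,t,k)=\begin{pmatrix}\bar\Phi_2&\Phi_1\\ \lambda\bar\Phi_1&\Phi_2\end{pmatrix},\qquad
\mu(L,t,k)=\begin{pmatrix}\bar\varphi_2&\varphi_1\\ \lambda\bar\varphi_1&\varphi_2\end{pmatrix}.
\end{equation}
The second column of the $t$-part of (\ref{lax}) at $x=0$ reads
\begin{equation}\label{ode}
\Phi_{1t}=-(4ik^2+m)\Phi_1+u\Phi_2,\qquad \Phi_{2t}=v\Phi_1+m\Phi_2,
\end{equation}
with $(\Phi_1,\Phi_2)=(0,1)$ at $t=0$ and
$$u=2kg_0+ig_1,\qquad v=\lambda(2k\bar g_0-i\bar g_1),\qquad m=i\lambda|g_0|^2.$$
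The pair $(\varphi_1,\varphi_2)$ solves the same problem with $h_j$ in place of $g_j$.

To define the spectral functions, solve the $t$-part of (\ref{lax}) on the line $x=0$ with the value $I$ at $t=T$. The second column of this solution at $t=0$ is $(B(k),A(k))^{\mathsf T}$. The same construction on the line $x=L$ defines $(\mathcal B(k),\mathcal A(k))^{\mathsf T}$.

\subsection{The global relation}
Set
$$c(t,k)=\Phi_1\bar\varphi_2-\bar\Phi_2\varphi_1e^{2ikL}.$$
We need the global relation only in the following weak form:
\begin{equation}\label{GR}
|e^{-ikL}c(t,k)|\le Ce^{L|k|},\qquad k\in\C.
\end{equation}
To prove it, fix $t$ and $k$ and let $Y(x)=\mu(x,t,k)e^{ik(L-x)\sigma_3}\mu(L,t,k)^{-1}$. Then $Y_x=(Q-ik\sigma_3)Y$ and $Y(L)=I$, so Gronwall's inequality gives $\|Y(0)\|\le e^{L(|k|+\max|q|)}$. By (\ref{Phidef}), the $(12)$ entry of $Y(0)$ is $e^{-ikL}c$.

\subsection{Asymptotics}
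Define the purely imaginary functions
$$\theta_0(t)=\frac\lambda2\int_0^t(\bar g_0g_1-g_0\bar g_1)\,dt',\qquad
\theta_L(t)=\frac\lambda2\int_0^t(\bar h_0h_1-h_0\bar h_1)\,dt'.$$
The following expansions are well known. We include a proof for completeness.

\begin{lemma}\label{asymptoticlemma}
As $k\to\infty$ in the closed region $\im k^2\le0$,
\begin{equation}\label{asymptotics}
\Phi_1=\Bigl(\frac{g_0}{2ik}+\frac{g_1}{4k^2}\Bigr)\Phi_2+O(k^{-3}),\qquad
\Phi_2=1+\frac{\theta_0}{k}+O(k^{-2}).
\end{equation}
The same holds for $\varphi_1,\varphi_2$, with $h_0,h_1,\theta_L$ in place of $g_0,g_1,\theta_0$.
\end{lemma}

\begin{proof}
All estimates are uniform for $0\le t\le T$ and $|k|\ge1$. Put
$$p=\frac{u}{4ik^2}=\frac{g_0}{2ik}+\frac{g_1}{4k^2},\qquad r=-\frac{p_t+2mp+vp^2}{4ik^2}.$$
Then $r$ and $r_t$ are $O(k^{-3})$. Multiplying out $vp$, we also find
$$\rho:=m+v(p+r)=\frac{\theta_0'}{k}+O(k^{-2}).$$
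In terms of $W=k^3\bigl(\Phi_1-(p+r)\Phi_2\bigr)$, the system (\ref{ode}) becomes
\begin{align*}
W_t+4ik^2W&=-\rho W-k^3\bigl[r_t+2mr+vr(2p+r)\bigr]\Phi_2,\\
\Phi_{2t}&=k^{-3}vW+\rho\Phi_2.
\end{align*}
The four coefficients on the right are bounded. So are the initial values $\Phi_2=1$ and $W=-k^3r$, where we used that $p=0$ at $t=0$. Moreover, $|e^{-4ik^2(t-t')}|\le1$ for $t'\le t$ and $\im k^2\le0$. Gronwall's inequality therefore shows that $W$ and $\Phi_2$ are bounded, which proves the first formula in (\ref{asymptotics}). The second equation of the system now reads $\Phi_{2t}=k^{-1}\theta_0'\Phi_2+O(k^{-2})$. Integrating it gives first $\Phi_2=1+O(k^{-1})$ and then the second formula.
\end{proof}

\section{The Dirichlet and Neumann problems}\label{mainsec}
Our notation follows \cite{LF2012}:
\begin{itemize}
\item $D_1,\dots,D_4$ are the quadrants of the $k$-plane, and $G_\pm(k)=G(k)\pm G(-k)$.

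\item $\Delta=e^{2ikL}-e^{-2ikL}$ and $\Sigma=e^{2ikL}+e^{-2ikL}$.

\item $U$ is the union of the open disks of a fixed radius $\delta<\pi/(4L)$ centered at the zeros $n\pi/(2L)$, $n\in\mathbb Z$, of $\Delta$. The contour $\partial D_3^0$ is the boundary of $D_3\setminus U$, oriented from $-i\infty$ to $-\infty$.

\item An integral over $\partial D_3^0$ is the limit of the integrals over the part $|k|\le R$, as $R\to\infty$ with $R\notin U$. By Cauchy's theorem, the shape of the indentations does not affect the truncated integrals below. The need for a truncation is explained in remark \ref{pvremark}.

\item The nonlinear terms are abbreviated by
$$N(t,k)=(\bar\varphi_2-1)\Phi_1e^{-2ikL}-(\bar\Phi_2-1)\varphi_1.$$
\end{itemize}

\begin{theorem}[Lenells and Fokas {\cite[Theorem 3.1]{LF2012}}]\label{mainth}
Let $q$ be a solution of (\ref{nls}) as in section \ref{prelsec}. Then, for $k\in\C$,
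\begin{equation}\label{AB}
\begin{aligned}
A(k)&=\overline{\Phi_2(T,\bar k)},&\qquad B(k)&=-\Phi_1(T,k)e^{4ik^2T},\\
\mathcal A(k)&=\overline{\varphi_2(T,\bar k)},&\qquad \mathcal B(k)&=-\varphi_1(T,k)e^{4ik^2T},
\end{aligned}
\end{equation}
where
\begin{equation}\label{volterra}
\begin{aligned}
\Phi_1(t,k)&=\int_0^te^{4ik^2(t'-t)}\bigl[-i\lambda|g_0|^2\Phi_1+(2kg_0+ig_1)\Phi_2\bigr](t',k)\,dt',\\
\Phi_2(t,k)&=1+\lambda\int_0^t\bigl[(2k\bar g_0-i\bar g_1)\Phi_1+i|g_0|^2\Phi_2\bigr](t',k)\,dt',
\end{aligned}
\end{equation}
and $\varphi_1,\varphi_2$ satisfy (\ref{volterra}) with $h_0,h_1$ in place of $g_0,g_1$. For $0<t<T$, the unknown boundary values in these equations are given as follows.
\begin{itemize}
\item[$(a)$] In the Dirichlet problem,
\begin{subequations}
\begin{align}\nonumber
g_1(t)=\frac{4}{\pi i}\int_{\partial D_3^0}\biggl\{&\frac{\Sigma}{2\Delta}[k\Phi_{1-}+ig_0]-\frac1\Delta[k\varphi_{1-}+ih_0]\\ \label{g1}
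&+\frac{g_0}{4i}\varphi_{2-}+\frac{ig_0}{2}\Phi_{2-}+\frac k\Delta N_-\biggr\}dk,\\ \nonumber
h_1(t)=\frac{4}{\pi i}\int_{\partial D_3^0}\biggl\{&-\frac{\Sigma}{2\Delta}[k\varphi_{1-}+ih_0]+\frac1\Delta[k\Phi_{1-}+ig_0]\\ \label{h1}
&+\frac{h_0}{4i}\Phi_{2-}+\frac{ih_0}{2}\varphi_{2-}+\frac k\Delta(e^{2ikL}N)_-\biggr\}dk.
\end{align}
\end{subequations}

\item[$(b)$] In the Neumann problem,
\begin{subequations}
\begin{align}\label{g0}
g_0(t)&=\frac2\pi\int_{\partial D_3^0}\frac1\Delta\biggl\{\frac\Sigma2\Phi_{1+}-\varphi_{1+}+N_+\biggr\}dk,\\ \label{h0}
h_0(t)&=\frac2\pi\int_{\partial D_3^0}\frac1\Delta\biggl\{-\frac\Sigma2\varphi_{1+}+\Phi_{1+}+(e^{2ikL}N)_+\biggr\}dk.
\end{align}
\end{subequations}
\end{itemize}
\end{theorem}

Recall that an entire function $P$ has exponential type at most $\tau$ if $P(k)=O(e^{(\tau+\epsilon)|k|})$ for every $\epsilon>0$. If such a function is bounded on $\R$, the Phragm\'en--Lindel\"of theorem \cite[Theorem 6.2.4]{B1954} asserts that
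\begin{equation}\label{PL}
|P(k)|\le e^{\tau|\im k|}\sup_{\R}|P|,\qquad k\in\C.
\end{equation}

\begin{lemma}\label{contourlemma}
Let $F$ and $H$ be entire, with $F$ of exponential type at most $2L$ and $H$ odd. Suppose that, as $k\to\infty$,
$$F=\frac{\alpha\Delta}{k}+O(k^{-2})\ \text{ on }\R,\qquad H=\frac\beta k+O(k^{-2})\ \text{ in }\overline{D_2},$$
for some constants $\alpha,\beta$. Then
$$\int_{\partial D_3^0}\Bigl(\frac F\Delta+H\Bigr)dk=\frac{i\pi}{2}(\beta-\alpha).$$
\end{lemma}

\begin{proof}
The function $k^2F-\alpha k\Delta$ has type at most $2L$ and is bounded on $\R$, so it is $O(e^{2L|\im k|})$ by (\ref{PL}). Since $|\Delta|^2=4\sin^2(2L\re k)+4\sinh^2(2L\im k)$, the quotient $e^{2L|\im k|}/\Delta$ is bounded outside $U$. Hence
\begin{equation}\label{FDelta}
\frac F\Delta=\frac\alpha k+O(k^{-2}),\qquad k\to\infty,\ k\notin U.
\end{equation}
The truncated contour runs from $-iR$ to $-R$. For the term $F/\Delta$, we deform it into the clockwise quarter circle in $\overline{D_3}$ with these endpoints. This arc avoids $U$, so the integral tends to $-i\pi\alpha/2$.

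Since $H$ has an even primitive, its integral from $-iR$ to $-R$ equals its integral from $iR$ to $-R$. Taken along the counterclockwise quarter circle in $\overline{D_2}$, the latter tends to $i\pi\beta/2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainth}]
Equations (\ref{volterra}) are the integral form of (\ref{ode}). The solution which defines $A$ and $B$ is
$$\mu(0,t,k)\,e^{2ik^2(T-t)\sigma_3}\mu(0,T,k)^{-1}e^{-2ik^2(T-t)\sigma_3}.$$
Setting $t=0$ and using (\ref{Phidef}), we obtain the first line of (\ref{AB}). The second line is obtained in the same way at $x=L$.

Now fix $t$ and let
$$f=e^{-2ikL}c=e^{-2ikL}\Phi_1\bar\varphi_2-\bar\Phi_2\varphi_1.$$
By (\ref{GR}), $f$ has exponential type at most $2L$. We have $N=f-e^{-2ikL}\Phi_1+\varphi_1$ and $e^{-2ikL}=(\Sigma-\Delta)/2$, so that
$$\frac\Sigma2\Phi_1-\varphi_1+N=f+\frac\Delta2\Phi_1.$$
Because $\Sigma$ is even and $\Delta$ is odd, the even and odd parts of this identity are
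\begin{equation}\label{key}
\frac\Sigma2\Phi_{1\pm}-\varphi_{1\pm}+N_\pm=f_\pm+\frac\Delta2\Phi_{1\mp}.
\end{equation}
For real $k$, lemma \ref{asymptoticlemma} applies to all four factors in $f$. Using $\bar\theta_L=-\theta_L$, we find
\begin{equation}\label{freal}
f=e^{-2ikL}\Bigl(\frac{g_0}{2ik}+\frac{g_1/4+\eta}{k^2}\Bigr)-\frac{h_0}{2ik}+\frac{\kappa}{k^2}+O(k^{-3}),\qquad k\to\pm\infty,
\end{equation}
where $\eta=\frac{g_0}{2i}(\theta_0-\theta_L)$ and $\kappa$ is a constant whose value will not matter.

$(a)$ By (\ref{key}), the integrand in (\ref{g1}) is $F/\Delta+H$ with
$$F=kf_-+\frac{ig_0}{2}\Sigma-ih_0,\qquad H=\frac k2\Phi_{1+}+\frac{g_0}{4i}\varphi_{2-}+\frac{ig_0}{2}\Phi_{2-}.$$
Here $F$ has type at most $2L$ and $H$ is odd. The expansions (\ref{freal}) and (\ref{asymptotics}) show that lemma \ref{contourlemma} applies with
$$\alpha=-\frac{g_1}{4}-\eta,\qquad
\beta=\frac{g_1}{4}+\frac{g_0\theta_0}{2i}+\frac{g_0\theta_L}{2i}+ig_0\theta_0=\frac{g_1}{4}-\eta.$$
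The integral therefore equals $i\pi g_1/4$, which is (\ref{g1}).

$(b)$ By (\ref{key}), the integrand in (\ref{g0}) is $F/\Delta+H$ with $F=f_+$ and $H=\frac12\Phi_{1-}$. This time (\ref{freal}) and (\ref{asymptotics}) give $-\alpha=\beta=g_0/(2i)$. The integral equals $\pi g_0/2$, which is (\ref{g0}).

Finally, $q(L-x,t)$ is also a solution of (\ref{nls}). Passing to this solution replaces $(g_0,g_1,h_0,h_1)$ by $(h_0,-h_1,g_0,-g_1)$. By uniqueness for (\ref{ode}), it replaces
$$(\Phi_1,\Phi_2,\varphi_1,\varphi_2)(k)\quad\text{by}\quad(-\varphi_1,\varphi_2,-\Phi_1,\Phi_2)(-k),$$
and hence $N(k)$ by $e^{-2ikL}N(-k)$. Consequently,
$$\Phi_{1\pm}\leftrightarrow\mp\varphi_{1\pm},\qquad \Phi_{2-}\leftrightarrow-\varphi_{2-},\qquad N_\pm\to\pm(e^{2ikL}N)_\pm.$$
These substitutions turn (\ref{g1}) into the negative of (\ref{h1}), and (\ref{g0}) into (\ref{h0}).
\end{proof}

\begin{remark}\label{pvremark}\upshape
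The two rays of $\partial D_3^0$ cannot in general be integrated separately. On the imaginary ray, (\ref{FDelta}) shows that the integrand in (\ref{g1}) equals $-2\eta/k+O(k^{-2})$. Integrating the conservation law $(|q|^2)_t=i(\bar qq_x-q\bar q_x)_x$ gives
$$\eta=\frac{\lambda g_0(t)}{4}\int_0^L|q(x,t)|^2dx,$$
so the integral over this ray diverges logarithmically whenever $g_0(t)\ne0$. This is why both rays are cut off at the same radius.
\end{remark}

\begin{remark}\upshape
The PDE entered the proof of $(a)$ and $(b)$ only through the bound (\ref{GR}). This bound is preserved by the reflection, which replaces $c(k)$ by $e^{2ikL}c(-k)$. The four formulas therefore hold for any $g_0,g_1,h_0,h_1\in C^2[0,T]$ which vanish at $t=0$ and for which the solutions of (\ref{volterra}) satisfy (\ref{GR}). In \cite[Remark 2.2]{LF2012}, a similar observation is made about the expansion of $c$, under the stronger hypothesis $c=O((1+e^{2ikL})/k)$.
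\end{remark}

\end{document}
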